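# A computer-free proof of the Fulek–Pach bound for thrackles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulek and Pach proved that a thrackle on $n>3$ vertices has at most $1.3984n$ edges, using a computer search and three rounds of discharging. We prove the slightly stronger bound $25n/18$ using neither. The proof is self-contained apart from elementary topology of surfaces.

## 1. Introduction

A *thrackle* is a drawing of a graph in the plane, with simple arcs as edges, in which any two edges meet exactly once, either at a common end or in a proper crossing. Conway conjectured that a thrackle with $n$ vertices has $m\le n$ edges (see [11]).

**Previous results.** Lovász, Pach and Szegedy [7] proved $m\le 2n-3$, and Cairns and Nikolayevsky [1] proved $m\le\frac32(n-1)$. The constant was then lowered to

- $167/117$ by Fulek and Pach [4];
- $1.4$ by Goddyn and Xu [6];
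- $1.3984$ by Fulek and Pach [5];
- $1.393$ by Xu [12];
- $18/13$ by Tóth and by Scoppetto (see [10]);
- $4/3$ by Simon [10] and, independently, Tomar (see [10]);
- $5/4$ by Filković [3], the present record.

To our knowledge, every proof of a constant below $3/2$ depends on a computer search. The proof in [5] uses the search in [4], which excludes intersecting 6-cycles. Simon's short discharging proof uses Pammer's verification of the conjecture for $n\le12$ [9]. Filković uses a SAT solver for $n\le16$.

**Theorem 1.** *Every thrackle with $n$ vertices has at most $\frac{25}{18}n$ edges.*

Since $25/18<1.3889$, this contains the main theorem of [5]. We deduce it from the following statement.

**Proposition 2.** *A thrackle contains*

(i) *no 4-cycle;*

(ii) *no two triangles with exactly one common vertex;*

(iii) *no two 6-cycles with exactly one common vertex.*

**What is new.** The constant is not a record. The contribution is the proof, which is simpler in two ways.

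1. There is no discharging, no reduction to 2-connected or triangle-free graphs, and no analysis of faces longer than 6. One line of counting suffices. This count was used for bipartite graphs in [4], and we observe that it works for all thrackles. A reader who grants the computer result, as [5] does, needs only Section 2 and the two-line proofs of (i) and (ii).
2. We prove (iii) by hand, which removes the computer altogether. As far as we know, (iii) had been established only by machine.

Parts (i) and (ii) are known [11, 5]. So are the crossing orders in Lemma 5, and Corollary 6 [7, Section 5]. We include short proofs of all of them.

## 2. Proof of Theorem 1 from Proposition 2

We assume throughout that edges are polygonal and that no three edges cross at one point. Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected, has minimum degree at least 2, and has $m>n$.

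**The embedding** (Cairns and Nikolayevsky [1, 2]). Thicken the vertices of the drawing to discs and the edges to bands, which pass over one another at crossings. Give every band a half twist, and cap each boundary component with a disc. This embeds $G$ in a closed surface $S$, with $f$ faces. Seen in the original drawing, a facial walk changes sides along every edge, so its length is even.

Let $c,d$ be cycles of $G$. After a small perturbation they cross an even number of times in the plane. Passing to $S$ removes one crossing for each pair in $E(c)\times E(d)$ with no common end, and adds one for each common edge. The remaining pairs consist of distinct adjacent edges, and their number
$$4|V(c)\cap V(d)|-2|E(c)\cap E(d)|$$
is even. So the intersection number of $c$ and $d$ on $S$ is $|c||d|$ modulo 2. The intersection form on $H_1(S;\mathbb Z_2)$ therefore has rank at most 1. It is nondegenerate, so $S$ is the sphere or the projective plane, and
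$$f\ge m-n+1 .$$

**Short faces.** No vertex has degree 1, so a facial walk never immediately retraces an edge. By (i), every face has length at least 6.

A facial walk of length 6 that repeats a vertex consists of two triangles. By (i) and (ii) they coincide. The face then uses both sides of this triangle, so $G$ is the triangle, contrary to $m>n$. Thus faces of length 6 are bounded by cycles. Different faces have different cycles, since otherwise $G$ would be a 6-cycle.

**Faces of length 6 are vertex-disjoint.** Suppose that two of them, $C$ and $D$, share a vertex $v$. We separate them everywhere else by a version of Conway's doubling (compare [4, 8]).

In the thrackle, erase all edges outside $C\cup D$. Move each vertex of $C$ other than $v$ slightly into the corner occupied by its face, and do the same for $D$. Faces change sides along edges, so each common edge becomes two nearby copies that cross once, in the middle.

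At each former common vertex $w\ne v$ there are now two disjoint wedges. Extend their tips into thin fingers that cross each other, so that both edges of $C$ at $w$ cross both edges of $D$ at $w$. Now any two edges meet exactly once, except that the two copies of a common edge meet three times: in the middle, and at or near each end.

The common edges form a forest, so we can assign to them distinct ends $w\neq v$. At $w$, let the fingers cross on the side facing the assigned edge. Its two copies, coming from the middle, then meet each other before they meet the other edges at $w$. Between this crossing and the middle one they run side by side. Exchanging these two arcs and pulling them apart removes both crossings. The result is a thrackle forbidden by (iii).

**The count.** At most $n/6$ faces have length 6, and all others have length at least 8. Hence
$$2m\ \ge\ 8f-2\cdot\frac n6\ >\ 8(m-n)-\frac n3 ,$$
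that is, $m<25n/18$. This is a contradiction. ∎

## 3. Short paths

It remains to prove Proposition 2. From now on we work in the thrackle itself, drawn on the sphere.

Edges are directed, paths are written as sequences of edges, and $e^{-1}$ is the reverse of $e$. We say that $g$ crosses $h$ *rightwards* if it passes from the left of $h$ to the right of $h$. In that case $h$ crosses $g$ *leftwards*.

**Lemma 3.** *Let a Jordan curve be divided into three sides $x,y,z$. Suppose that a simple arc starts at the corner between $x$ and $z$, crosses $y$, then crosses each of the three sides once in some order, and meets the curve nowhere else. Then its second crossing is again with $y$.*

*Proof.* The first piece of the arc splits one side of the curve into two cells, one bordering $x$ and the other bordering $z$. Suppose that the second crossing is with $x$, say. The arc enters the first cell and must leave it through $y$, at a point between $x$ and the first crossing. On the other side of the curve, the piece between the first two crossings separates this point from $z$. So the arc cannot reach $z$. ∎

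*Proof of Proposition 2(ii).* Let $B$ and $P$ be the edges opposite the common vertex. Apply Lemma 3 to the triangle containing $B$, following the other triangle in each of its two directions. From either end, $P$ crosses $B$ before the other two sides, which is absurd. ∎

In a 3-path $wxy$, the edges $w$ and $y$ cross and close up a Jordan curve containing $x$, called the *loop* of the path. The remaining parts of $w$ and $y$ are its *tails*. They lie on the same side of the loop, which we call the *outside*.

*Proof of Proposition 2(i).* An edge completing $wxy$ to a 4-cycle would join two outside points while crossing the loop exactly once. ∎

In a 4-path $wxyz$, the edge $z$ starts outside the loop of $wxy$. So the path is of one of three kinds.

- *Trapped:* $z$ crosses the tail of $w$, then $x$, and ends inside the loop.
- *Standard:* $z$ enters the loop through $w$ and leaves through $x$.
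- *Reverse-trapped:* $z$ enters through $x$ and leaves through $w$.

The path is trapped exactly when $w$ meets $z$ before $y$, and reverse-trapped exactly when $z$ meets $x$ before $w$. So reversing the path exchanges these two kinds.

The edge $y$ crosses $w$ towards the outside. Hence the path is standard exactly when $z$ crosses $x$ in the direction in which $y$ crosses $w$, and then $z$ crosses $w$ in the other direction. For two 2-paths $bB$ and $pP$ sharing only their first vertex, this reads:

> **(S)** The path $B^{-1}b^{-1}pP$ is standard if and only if $B$ crosses $p$ and $P$ crosses $b$ in opposite directions.

Up to a homeomorphism of the sphere, a trapped path $Y^{-1}B^{-1}b^{-1}p$ looks as in Figure 1. Indeed, if $p$ crossed the tail of $Y$ from the other side, it would be cut off from $B$.

```
  ┌───────────── B ─────────────┐
  │                    ●        │
  │      Λ             │        │
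  │            ●───────┼────────┘
  │            │   U   │
  ●──── Y ─────┼───────┼───●
               │   L   │
               b       p      O
               └───●───┘
                   v
```

*Figure 1. The paths $bBY$ and $p$, directed away from $v$, and the four regions $\Lambda,U,L,O$. Dots are vertices.*

**Lemma 4.** *In Figure 1, let an edge $P$ continue $p$, forming a 5-path.*

(a) *$P$ crosses $B$ before $b$ and $Y$. In particular, $B^{-1}b^{-1}pP$ is not reverse-trapped.*

(b) *If $P$ crosses $b$ leftwards, its route is $\Lambda,U,\Lambda,O$ or $\Lambda,U,L,O$. In particular, $P$ ends outside $\Lambda$, it crosses $Y$ rightwards, and $Y$ meets $P$ before $p$.*

*Proof.* Suppose that $P$ first leaves $\Lambda$ through $b$ or $Y$. It must then return through $B$, since otherwise it gets stuck in $L$. It then leaves through the third side. This contradicts Lemma 3 for the arc that starts at the corner $b\cap Y$ and follows $Y$, $p$ and $P$. This proves (a).

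After crossing $B$, the edge $P$ is in $O$ or $U$. From $O$ it can cross $b$ only rightwards, either into $L$ or, by way of $\Lambda$, into $U$. From $U$ it must take one of the two stated routes. ∎

## 4. One hexagon

**Lemma 5.** *A thrackled 6-cycle can be directed so that all its 4-paths are trapped. For any vertex $v$ of it, the drawing is homeomorphic to Figure 2, up to flipping the two starred triangles.*

To *flip* a triangle is to move one of its sides across the opposite crossing.

```
    ┌─────────────── B ───────────────┐
    │                                 │
┌───┼────────── A ───────────●        │
│   │                        │        │
│   │       ┌────── X ───────┼────┐   │
│   │       │                │ *  │   │
│   │       │     ●─── B ────┼────┼───┘
│ α │       │     │          │    │
│   │       └─────┼───┐      │    │
│   │             │   ●      │ β  │
│   │       ┌─────┼───┘      │    │
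│   │       │  *  │          │    │
│   ●── Y ──┼─────┼──────────┼────● u
│           │     │          │
└──── A ────┘     b          a
                  └────●─────┘
                       v
```

*Figure 2. The hexagon consists of the paths $aAX$ and $bBY$, both directed from $v$ to $u$. Its 4-paths are trapped in the direction $aAXY^{-1}B^{-1}b^{-1}$.*

*Proof.* Let the cycle be $e_1\dots e_6$. If all its 4-paths were standard, the direction in which $e_{i+2}$ crosses $e_i$ would be independent of $i$. So would the direction in which $e_{i+3}$ crosses $e_i$, which is absurd for $i=1,4$. Hence some 4-path is trapped. Call it $Y^{-1}B^{-1}b^{-1}a$, draw it as in Figure 1 with $p=a$, and let $A,X$ be the next two edges.

By Lemma 4(a), the next 4-path $B^{-1}b^{-1}aA$ is trapped or standard. Suppose it is standard. By (S), $A$ takes one of the routes in Lemma 4(b). So the Jordan curve formed by arcs of $a$, $A$ and $Y$ avoids $O$.

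The edge $X$ has both ends in $O$, and crosses $B,b,a$ but not $Y$. Its route is therefore $O,\Lambda,U,O$ or the reverse. Thus it crosses this Jordan curve exactly once, on $a$, which is impossible.

So the next 4-path is trapped, and by induction all are. Consequently, in this direction every edge crosses the opposite edge first.

Now add $A$ and $X$ to Figure 1. The edge $A$ crosses $B$ into $O$, then crosses $Y$ and $b$ in either order, and ends in $U$. The edge $X$ crosses $b$ above $A$, then crosses $a$ and $B$ in either order. These two choices are the two flips. ∎

**Corollary 6.** *No thrackle contains three internally disjoint 3-paths with the same ends.*

*Proof.* Direct the three hexagons as in Lemma 5. Some two of them traverse their common path $xyz$ in opposite directions, since three paths cannot be pairwise oppositely directed. Extending $xyz$ in these two hexagons gives a 5-path $wxyzq$ with $wxyz$ trapped and $xyzq$ reverse-trapped. This contradicts Lemma 4(a). ∎

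Let $C$ be the hexagon of Figure 2. Everything we read from the figure holds with or without the flips. We use the insides of four loops.

| Name | Loop of | Position in Figure 2 |
|---|---|---|
| $\Lambda$ | $bBY$ | the bounded side, to the left of $b,B,Y$ |
| $\Pi$ | $a^{-1}bB$ | the rectangle between $b$ and $a$, below $B$ |
| $E$ | $b^{-1}aA$ | the unbounded side, to the right of $a,A$ |
| $\Omega$ | $BYX^{-1}$ | the unbounded side, to the right of $B,Y$ and to the left of $X$ |

The tails of $b$ and $Y$ always refer to $\Lambda$. Note that $\Omega$ contains the tail of $b$ and is disjoint from $\Lambda$.

Colour the regions of $C$ like a chessboard, with the unbounded region white. The regions $\alpha$ and $\beta$ are black, and $\alpha$ is the only region outside $\Lambda\cup\Pi\cup E$. Hence:

> **(W)** Every white region lies in $\Lambda$, $\Pi$ or $E$.

A *spoke* is an edge $p$ from $v$ to a vertex not on $C$. Since $XY^{-1}B^{-1}b^{-1}$ is trapped, Lemma 4(a) shows that $Y^{-1}B^{-1}b^{-1}p$ is trapped or standard. We call $p$ *inner* or *outer* accordingly.

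- An inner spoke is as in Figure 1. The edge $B$ crosses it rightwards, as it does $a$.
- An outer spoke enters $\Lambda$ through $Y$ and leaves through $B$. So $B$ crosses it leftwards, and $Y$ crosses it rightwards before crossing $b$.

**Lemma 7.** *Let $p$ be a spoke, and let $pP$ be a path sharing only $v$ with $C$.*

(a) *If $p$ is outer, it starts in the unbounded region, leaves $E$ through $A$, and ends in $\Pi$, which it enters through $B$.*

(b) *$P$ crosses $B$ before $b$.*

(c) *If $p$ is outer and $P$ crosses $b$ rightwards, then $P$ afterwards leaves $\Pi$ through $a$.*

*Proof.* For inner $p$, part (b) is Lemma 4(a). So let $p$ be outer.

It meets $Y$ outside $\Pi$ before it meets $B$, so it cannot start in $\Pi$. Hence it starts in the unbounded region, which lies in $E$. It can cross $A$ only by leaving $E$, and it cannot return. It crosses $C$ four times, so it ends in a white region outside $\Lambda\cup E$. Now (W) gives (a).

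The part of $p$ before $B$ splits the outside of $\Pi$ into two cells. One borders $a$ and lies to the left of $p$; we call it the *$a$-side of $p$*. The other, the *$b$-side*, borders $b$.

The edge $P$ starts in $\Pi$ and must visit both cells in order to cross $a$ and $b$. So it crosses all three sides of $\Pi$, and by Lemma 3 it crosses $B$ first. If it crosses $b$ rightwards, it re-enters $\Pi$ there and then leaves through $a$. ∎

**Lemma 8.** *Let $h$ be an edge with no end on $C$. Suppose that $h$ enters $\Lambda$ through $Y$, leaves through $B$, and later crosses the tail of $b$. Then $h$ crosses $b$ rightwards and afterwards leaves $\Omega$ through $X$. This is its last crossing with $C$.*

*Proof.* The edge $h$ leaves $\Omega$ through $Y$, and is back in $\Omega$ when it crosses $b$. It returns through $B$: if it crossed $X$ inside $\Lambda$, then after crossing $B$ it could return only through $X$ or $Y$. So from $Y$ to $b$ it does not cross $X$. Hence it crosses $X$ on the boundary of $\Omega$, either before $Y$ or after $b$.

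In the first case, the piece of $h$ from $X$ to $Y$ separates $B$ from the tail of $b$ within $\Omega$. This is impossible, since a later piece of $h$ joins them.

So $h$ runs through $\Omega$ from $B$ to $X$, parallel to $Y$. The tail of $b$ crosses this piece once and ends on $Y$. Therefore $h$ crosses $b$ in the same direction as $Y$ does, namely rightwards.

Now $h$ is in the part of $\Pi$ below $Y$. To reach $X$ it must cross $a$ into the unbounded region. Crossing $A$ next would leave it stuck in $\alpha$. So it crosses $X$ into $\beta$, which $A$ does not border. ∎

## 5. Two hexagons: proof of Proposition 2(iii)

Suppose that hexagons $C$ and $C'$ share only $v$. Draw $C$ as in Figure 2, and use primes for the corresponding objects of $C'$. If $C'$ is a mirror image of the figure, then left and right are exchanged in all statements about $C'$.

The edges $a',b'$ are spokes of $C$, and $a,b$ are spokes of $C'$. By Lemma 7(b) for both hexagons, neither $B^{-1}b^{-1}b'B'$ nor its reverse is reverse-trapped. So it is standard, and (S) gives:

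> **(∗)** $B$ crosses $b'$ and $B'$ crosses $b$ in opposite directions.

Up to exchanging $C$ and $C'$, there are three cases.

### Case 1: $b$ and $b'$ are both outer

By (∗) and Lemma 7, $B'$ crosses $B$, then $b$ rightwards, then $a$ rightwards out of $\Pi$. Since $B'$ crosses $a$ and $b$ in the same direction, $a$ is also an outer spoke of $C'$. By symmetry, $a'$ is an outer spoke of $C$.

The edge $B'$ crosses $a'$ and the outer spoke $b$ in opposite directions, so it crosses $a'$ leftwards. By Lemma 7(a) for $C'$, it does so after crossing $a$. But after crossing $a$ it is on the $a$-side of $a'$, from which it can cross $a'$ only rightwards. This is a contradiction.

### Case 2: $b$ and $b'$ are both inner

By (∗), $B'$ crosses $b$ leftwards. So $C'$ is mirrored, and $Y'$ crosses $b'$ and then $b$, both leftwards.

Lemma 4(b) applies to both hexagons. For $C$, it shows that $Y'$ starts outside $\Lambda$. For $C'$, it shows that $B$ crosses $Y'$ leftwards and that $Y'$ meets $B$ before $b$.

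Thus $Y'$ leaves $\Lambda$ through $B$, having necessarily entered through $Y$, and later crosses $b$ leftwards. By Lemma 8, $Y'$ does not cross the tail of $b$. By symmetry, $Y$ does not cross the tail of $b'$; that is, $b'$ meets $Y'$ before $Y$.

In Figure 1 with $p=b'$, the edge $Y'$ therefore enters $L$ through $b'$. It has already crossed $Y$ and has yet to cross $b$. So it crosses the tail of $b$, a contradiction.

### Case 3: $b'$ is outer and $b$ is inner

By (∗), $B'$ crosses $b$ rightwards, so $C'$ is not mirrored. We shall reroute $X'$ to end at $u$, contradicting Corollary 6.

The spoke $b'$ starts in a white region, and $b',B',Y'$ cross $C$ four, six and six times. So $B'$ and $Y'$ end in white regions of $C$.

**Step 1: $B'$ ends in $\Lambda$, and $Y$ crosses $B'$ rightwards before crossing $b'$.**

By Lemma 7, $B'$ crosses $B$, then $b$, and then crosses $a$ rightwards from $\Pi$ into $E$. In particular, $a$ is an inner spoke of $C'$.

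By Lemma 7(a), $A$ crosses $b'$ rightwards, on the boundary of $E$. The path $B'^{-1}b'^{-1}aA$ is therefore not standard, by (S). By Lemma 7(b) for $C'$, it is trapped. This means that $B'$ meets $A$ after $a$, and $A$ meets $B'$ before $b'$.

Hence $B'$ leaves $E$ through $A$ and ends outside $\Pi\cup E$. By (W), it ends in $\Lambda$. It crosses $a$ outside $\Lambda$, so it later enters $\Lambda$ through $Y$. Thus $Y$ crosses $B'$ rightwards, before crossing $b$.

After crossing $a$, the edge $B'$ stays on the $a$-side of $b'$, whereas the arc of $Y$ from $b'$ to $b$ lies on the $b$-side. So $Y$ meets $B'$ before $b'$.

**Step 2: the route of $Y$.**

By Lemma 4(b) for $C'$, the edge $Y$ starts outside $\Lambda'$. By Step 1, it leaves $\Lambda'$ through $B'$ before meeting $b'$, so it entered through $Y'$. It then crosses $b'$ rightwards from outside $\Lambda'$, hence on the tail of $b'$.

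By Lemma 8 for $C'$, it afterwards leaves $\Omega'$ through $X'$, at a point $z$, and this is its last crossing with $C'$. Let $\xi$ be the arc of $X'$ from $z$ to its end $u'$.

**Step 3: each of $a,b,a'$ crosses the part of $Y$ before $z$, meets $Y$ before $Y'$, and avoids $\xi$.**

Consider the arc of $Y$ from $b'$ to $z$, the arc $\xi$, the tail of $Y'$, and the arc of $b'$ between $Y'$ and $Y$. Together they bound a disc in $\Omega'$ that does not contain $v$.

Let $p\in\{a,b,a'\}$. It starts at $v$ and ends in $\Lambda'$, so both its ends lie outside the disc. Before meeting $B'$, it leaves $\Omega'$, and with it the disc, through the tail of $Y'$. It has not crossed $X'$ earlier, since it could not then have returned to $\Omega'$. So it entered the disc through $Y$. By parity, it does not cross $\xi$.

**Step 4: $\xi$ crosses $X$ and no other edge of $C$.**

The edge $Y'$ starts in $\Lambda$ by Step 1. By Steps 2 and 3, it crosses each of $Y$, $B$ and $b$ on the boundary of $\Lambda$. So $u'$ lies outside $\Lambda$. So does $z$, which lies on $Y$ beyond $a$. Since $\xi$ crosses neither $b$ nor $Y$, it does not cross $B$.

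At $z$, the edge $Y$ crosses $X'$ rightwards. So $X'$ crosses $Y$ leftwards, and $\xi$ starts in the black region $\beta$. It ends in a white region and avoids $a$, so it crosses exactly one of $A$ and $X$. As $A$ does not border $\beta$, it crosses $X$.

**Conclusion.** By Steps 3 and 4, the part of $X'$ before $z$ crosses each of $a,b,a',A,B$ once, and avoids $X$ and $Y$. By Steps 2 and 3, no edge crosses $Y$ between $z$ and $u$.

Stop $X'$ just before $z$ and continue it alongside $Y$ to $u$. Call the new edge $X''$. Then $aAX$, $bBY$ and $a'A'X''$ are three internally disjoint 3-paths from $v$ to $u$ that form a thrackle. This contradicts Corollary 6, and completes the proof of Proposition 2 and Theorem 1. ∎
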